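\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem2}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\kk{{\mathfrak k}}
\def\toto{\rightrightarrows}

\title{\textbf{On closed geodesics of Riemannian stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lyusternik--Fet Theorem provides a closed geodesic on every closed Riemannian manifold. We prove it for the orbit stack of every non-regular proper Lie groupoid with compact orbit space. Nothing is assumed about the metric, the dimension or the fundamental group, and the stack need not be a global quotient. This reduces the problem for separated stacks to the known open case of orbifolds. In particular, a counter-example would yield an infinite finitely presented group of finite exponent.
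\end{abstract}

\section{Introduction}

Metrics on Lie groupoids were introduced in \cite{dhf} as a tool for linearization, and they descend to differentiable stacks \cite{dhf2}. Del Hoyo and de Melo developed the geodesics of these {\it Riemannian stacks}, proved a Hopf--Rinow theorem for them \cite{dhdm}, and used it to relate completeness with invariant linearization \cite{dhdm2}. When the orbit space is compact, every geodesic is defined for all time. The first global problem is then whether one of them closes up. For manifolds the answer is classical.

\begin{theorem}[\cite{lf}]\label{thm:lf}
A closed Riemannian manifold of positive dimension has a closed geodesic.
\end{theorem}

\begin{question}\label{q:open}
Let $G\toto M$ be a proper Riemannian groupoid whose orbit space is compact and of positive dimension. Does $[M/G]$ have a closed geodesic?
\end{question}

If $G$ is {\it regular}, meaning that its orbits have constant codimension, then the orbit space is an orbifold. This case was first studied by Guruprasad and Haefliger \cite{gh}. Together with later work of Alexandrino and Javaloyes \cite{aj}, Dragomir \cite{dr}, and Lange and Zwickler \cite{lz}, their results give the following.

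\begin{theorem}[\cite{gh,aj,dr,lz}]\label{thm:orbifolds}
A compact connected Riemannian orbifold of positive dimension without closed geodesics is a quotient $\tilde X/\Gamma$. Here $\tilde X$ is a contractible manifold of even dimension, and $\Gamma$ is an infinite finitely presented group of finite exponent, acting properly and isometrically.
\end{theorem}

An infinite finitely presented torsion group was announced recently \cite{oa}, but we know of no group that acts as in Thm.~\ref{thm:orbifolds}.

Much less is known when orbits of different dimensions occur. The closest result is again in \cite{aj}, which treats certain singular Riemannian foliations with sections or without exceptional leaves. In general the orbit space has unbounded curvature, its geodesics pass through the singular points, and there may be no group action on a compact manifold to lift the problem to. We settle this case completely.

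\begin{theorem2}[\ref{thm:main}, \ref{cor:structure}]
Let $G\toto M$ be a proper Riemannian groupoid whose orbit space $X$ is compact, connected and of positive dimension.
\begin{itemize}
\item[(i)] If $G$ is not regular, then $[M/G]$ has a closed geodesic.
\item[(ii)] If $[M/G]$ has no closed geodesic, then $X$ is an orbifold as in Thm.~\ref{thm:orbifolds}.
\end{itemize}
\end{theorem2}

So the exception that the fundamental group allows for orbifolds disappears as soon as one orbit is singular. For a proper cocompact action with a singular orbit, we obtain a geodesic orthogonal to the orbits that is translated by an element of the group (Cor.~\ref{cor:actions}).

The proof does not use the free loop space of the stack. In Prop.~\ref{prop:loci} we turn the closures of the strata into Riemannian stacks, by a global form of the Luna--Richardson reduction \cite{lr}. In Prop.~\ref{prop:return} we show that some geodesic issuing from a finite set that contains all the singular points returns to that set. In Thm.~\ref{thm:main} we prove that a smallest counter-example has finitely many singular points, each of them a center of symmetry, so the returning geodesic closes up. Two of the ideas come from the orbifold case: descending to strata, and bouncing a geodesic at points of order two \cite{dr,lz}.

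This falls short of a full answer to Q.~\ref{q:open}. The orbifolds of Thm.~\ref{thm:orbifolds} are not ruled out, and Ex.~\ref{ex:sym} indicates why the method stops there.

\section{Charts and geodesics}

This section describes metrics and geodesics in the charts given by the Linearization Theorem. The material comes from \cite{dhf2,dhdm}, and we put it in a form that passes easily to fixed loci.

\medskip

Throughout, $G\toto M$ is a proper Lie groupoid whose orbit space $X=M/G$ is compact and connected. We write $\dim X$ for the codimension of the principal orbits, and we often use the same letter for an object and its orbit. The compact isotropy group $G_x$ acts on the normal space $\nu_x=T_xM/T_xO_x$. Its image $K_x\subset GL(\nu_x)$ is the {\bf effective isotropy}. A point is {\bf singular} if $\dim K_x>0$, and $G$ is regular if and only if it has no singular points.

By the Linearization Theorem \cite{cs}, some invariant ball $D\subset\nu_x$ embeds in $M$, centered at $x$ and transverse to the orbits, in such a way that $G|_D$ is the action groupoid $G_x\ltimes D$. We call $D$ a {\bf chart} at $x$. The quotient $D/G_x$ is an open neighborhood of $x$ in $X$.

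By a {\bf metric} on $[M/G]$ we mean a $G$-invariant family of inner products on the spaces $\nu_x$ which, in a chart at each point, is induced by a $G_x$-invariant Riemannian metric on $D$. Using the exponential map, we always take $D$ to be a metric ball in normal coordinates. This notion includes the metrics of \cite{dhf,dhf2,dhdm2}.

\begin{lemma}\label{lemma:metric}
Every 0-metric on $G\toto M$, and hence every 2-metric, induces a metric on $[M/G]$.
\end{lemma}

\begin{proof}
A 0-metric is a Riemannian metric on $M$ whose induced inner products on the $\nu_x$ are $G$-invariant. Given a small chart $D$, write $TM|_D=TD\oplus E$ with $E$ tangent to the orbits. This embeds $T^*D$ into $T^*M|_D$, and identifies the conormal spaces of the orbits in $D$ with those of the orbits in $M$. Restrict the dual metric to $T^*D$ and average it over $G_x$. The averaging does not change it on the conormal spaces, where it was already invariant.
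\end{proof}

Measuring curves by the normal norm of their velocity turns $X$ into a length space, locally isometric to the quotients $D/G_x$. A {\bf geodesic} is a curve $c:I\to X$ which, near each $t_0\in I$, is the projection of a line $t\mapsto(t-t_0)u$, $|u|=1$, in a chart at $c(t_0)$. It is {\bf closed} if $I=\R$ and $c$ is periodic.

\begin{lemma}\label{lemma:geodesics}
\begin{enumerate}[i)]
\item In any chart, a unit speed geodesic orthogonal to the orbits projects to a geodesic of $X$.
\item Two geodesics that agree on an interval agree wherever both are defined.
\item Every geodesic extends to $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a geodesic as in i), fix $t_0$, and take any chart $D'$ at $x=a(t_0)$. Near $t_0$ we can move $a$ by a smooth curve of arrows to a smooth curve $b$ in $D'$, with $b(t_0)=0$. The two halves of $a$ near $t_0$ project to shortest paths from $x$, and these are projections of rays $su_\pm$ in $D'$. Then $b(t_0\pm s)\in K_x\cdot su_\pm$, and therefore $\pm b'(t_0)\in K_xu_\pm$. So $a$ has the same projection as the line with direction $b'(t_0)$. This proves i), and also that the definition does not depend on the chart.

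The projection of a line through the origin is determined by the projection of either half, which gives ii). For iii), a geodesic defined on $[0,T)$ has a limit at $T$, because $X$ is compact. By i) and ii) it can be continued in a chart at that limit.
\end{proof}

For a 2-metric, the stacky geodesics of \cite{dhdm} are characterized there as the smooth stacky curves that minimize at every point. By the argument above, their projections are our geodesics. A geodesic has period $T$ if and only if some arrow takes its velocity at time $0$ to its velocity at time $T$, so closed geodesics are the usual ones \cite{gh}. Over the non-singular points, $X$ is an effective Riemannian orbifold with charts $D/K_x$, and it has the usual geodesics.

We say that $x$ is a {\bf center of symmetry} if $\nu_x\neq0$ and $-\mathrm{id}\in K_x$.

\begin{lemma}\label{lemma:bounce}
If $c$ is a geodesic, $T>0$, and $c(0),c(T)$ are centers of symmetry, then $c$ is closed.
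\end{lemma}

\begin{proof}
The identities $c(-t)=c(t)$ and $c(T-t)=c(T+t)$ hold for small $t$. By Lemma \ref{lemma:geodesics} they hold for all $t$, so $c$ has period $2T$.
\end{proof}

\section{Fixed loci as Riemannian stacks}

Here we assemble the fixed subspaces of the isotropy groups into a new proper groupoid, whose geodesics are also geodesics of $X$. As a first use, we find closed geodesics on closed strata and on orbifolds with mirrors. Fixed loci of stacks are studied from a different angle in \cite{pa}.

\medskip

We need some standard facts on an orthogonal representation $V$ of a compact Lie group $K$ (see \cite{br}). An {\bf isotropy group} is the stabilizer $K_v$ of a vector, possibly zero. There are finitely many up to conjugacy. We compare compact groups by their {\bf size}, the pair (dimension, number of components) ordered lexicographically. A proper closed subgroup has smaller size.

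Write $\nu_v=(\kk v)^\perp$. A line orthogonal to one orbit is orthogonal to all the orbits it meets. The slice theorem gives
\begin{equation}\label{eq:slice}
K_{v+w}=(K_v)_w\qquad\text{for small }w\in\nu_v .
\end{equation}
Let $H$ be a closed subgroup fixing $v$, let $N(H)$ be its normalizer, and let $\kk^H$ be the Lie algebra of its centralizer. Then
\begin{equation}\label{eq:fixed}
V^H=\kk^Hv\oplus\nu_v^H,\qquad \kk^Hv=(\kk v)^H=T_v(N(H)v).
\end{equation}

\begin{lemma}\label{lemma:isotropy}
Let $H$ be an isotropy group and let $w\in V^H$. Then $H=(K_w)_u$ for some $u\in\nu_w$.
\end{lemma}

\begin{proof}
Write $H=K_v$. Replacing $v$ by the point of $N(H)v$ closest to $w$, we get from \eqref{eq:fixed} that $u=v-w$ lies in $\nu_v$. Then $u\in\nu_w$ as well, and $(K_w)_u=K_w\cap K_v=H$.
\end{proof}

We say that $G$ is {\bf reduced} if every $K_x$ acts on $\nu_x$ with trivial principal isotropy. Regular groupoids are reduced. In a chart at $x$ of a reduced groupoid, the effective isotropy at $v$ is the whole stabilizer $(K_x)_v$. Indeed, an element acting trivially on $\nu_v$ fixes a slice at $v$, and the slice contains points with trivial stabilizer.

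Consider now the set
$$\hat M=\{(x,H):\ x\in M,\ H\subset G_x\text{ an isotropy group of }\nu_x\}.$$
The groupoid $G$ acts on it by conjugation. We denote the action groupoid by $\hat G\toto\hat M$ and its orbit space by $\hat X$. The connected components of $\hat X$ are the {\bf fixed loci} of $X$.

\begin{proposition}\label{prop:loci}
$\hat G\toto\hat M$ is a proper Lie groupoid with compact orbit space, and it inherits a metric. Let $Y$ be the fixed locus through $(x,H)$. Then:
\begin{enumerate}[i)]
\item If $D$ is a chart at $x$, then $N(H)\ltimes D^H$ is a chart at $(x,H)$. The effective isotropy is $N(H)/H$, and $Y$ is reduced.
\item The projection $Y\to X$ takes geodesics to geodesics, and closed ones to closed ones.
\item $\dim Y\leq\dim X$, and equality holds only if $H$ is a principal isotropy group of $\nu_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
After restricting to a transversal, we may assume that $M$ is a finite disjoint union of charts. Let $D$ be a chart at $x$ and put $K=G_x$. By \eqref{eq:slice} and Lemma \ref{lemma:isotropy}, a pair $(v,H)$ with $v\in D$ lies in $\hat M$ if and only if $H$ is an isotropy group of $\nu_x$ and $v\in D^H$. Hence
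$$\hat M|_D=\coprod_{(H)}K\times_{N(H)}D^H,\qquad [k,v]\leftrightarrow(kv,kHk^{-1}),$$
where the union is over the finitely many conjugacy classes of isotropy groups. This makes $\hat M$ a manifold, possibly with components of different dimensions.

We check that the action is smooth. Conjugating a smooth family of points of $\hat M$ by a smooth family of arrows gives, locally, points $v_\lambda$ in a chart with group $K'$, and a smooth family of injective homomorphisms $\phi_\lambda:H\to K'$ whose images fix them. Homomorphisms of compact groups are rigid, so locally $\phi_\lambda=k_\lambda\phi_0k_\lambda^{-1}$ with $k_\lambda$ smooth. The resulting points $[k_\lambda,k_\lambda^{-1}v_\lambda]$ then depend smoothly on $\lambda$. The same argument shows that every other chart is compatible with this smooth structure.

The groupoid $\hat G$ is proper because $G$ is. The space $\hat X$ is compact because finitely many closed balls in charts cover $X$. The displayed formula shows that $N(H)\ltimes D^H$ is a chart. By \eqref{eq:fixed}, the normal space at $(v,H)$ is $\nu_v^H$. We give it the restricted inner product, which is $\hat G$-invariant and is induced by the metric of the totally geodesic submanifold $D^H\subset D$. Some vector of $\nu_x^H$ has stabilizer exactly $H$, so $N(H)/H$ acts faithfully and with trivial principal isotropy. This proves i). Item ii) holds because lines in $D^H$ are lines in $D$.

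For iii), choose $v\in D$ with $K_v=H$. Then $\dim Y=\dim\nu_v^H$, while $\dim X=\dim(\nu_v/H)$. The second number is larger unless $H$ acts trivially on $\nu_v$, and in that case $H$ is principal.
\end{proof}

The isotropy groups of $G_x$ and those of $K_x$ correspond to each other and have the same quotients $N(H)/H$. We will use them interchangeably.

\begin{examples}
\begin{enumerate}
\item For $SO(3)$ acting on traceless symmetric matrices, the principal fixed locus is the plane of diagonal matrices modulo $S_3$. It has no singular points, but it has reflections.
\item For $SO(3)$ acting on $(\R^3)^n$, $n\geq2$, the origin is not a center of symmetry. It becomes one in the fixed locus of a maximal torus, which is $\R^n/\{\pm1\}$.
\end{enumerate}
\end{examples}

The next lemma lets us move to points where the isotropy fixes no direction.

\begin{lemma}\label{lemma:deep}
Suppose that $X$ has no closed geodesic. Let $Z\subset X$ be closed and non-empty, and assume that for each $x\in Z$ the fixed set $D^{G_x}$ of a small chart projects into $Z$. Then $\nu_x^{K_x}=0$ for some $x\in Z$.
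\end{lemma}

\begin{proof}
Choose $x\in Z$ with $G_x$ of the largest size, and let $Y$ be the fixed locus through $(x,G_x)$. All the groups $H$ with $(y,H)\in Y$ have that same size. So if $y\in Z$, then $H=G_y$. The preimage of $Z$ in $Y$ is closed, and the assumption on $Z$ shows that it is also open. Hence it is all of $Y$.

It follows that all the effective isotropy groups of $Y$ are trivial. Thus $Y$ is a closed Riemannian manifold of dimension $\dim\nu_x^{K_x}$. It has no closed geodesic by Prop.~\ref{prop:loci}, so it is a point by Thm.~\ref{thm:lf}.
\end{proof}

By a reflection we mean a reflection in a hyperplane. The following lemma can also be deduced from the odd-dimensional case in \cite{lz}.

\begin{lemma}\label{lemma:mirror}
If $G$ is regular and some $K_x$ contains a reflection, then $X$ has a closed geodesic.
\end{lemma}

\begin{proof}
Suppose not. Lemma \ref{lemma:deep} applies to the set of points whose effective isotropy contains a reflection. So we may assume that the finite group $K=K_x$ has no non-zero fixed vector in $V=\nu_x$.

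Let $W\subset K$ be the normal subgroup generated by the reflections. Then $K=W\rtimes F$, where $F$ is the stabilizer of a chamber. The group $F$ permutes the inward unit normals $\alpha_1,\dots,\alpha_r$ of the walls. These form a basis of $(V^W)^\perp$, and we let $\omega_1,\dots,\omega_r$ be the dual basis. Fix an $F$-orbit $I$ of indices and put $v=\sum_{i\in I}\omega_i$.

The group $H=K_v$ contains $F$ and the reflections in $\alpha_j^\perp$ for $j\notin I$. Therefore $V^H\subset\R v\oplus(V^W)^F=\R v$. The fixed locus through $(x,H)$ is then a compact orbifold of dimension one, that is, a circle or a segment with reflecting ends. In both cases it has a closed geodesic, a contradiction.
\end{proof}

\section{Geodesics that come back}

We now show that some geodesic issuing from an isolated set of singularities returns to it. The singular points are replaced by mirrors, which allows us to use Morse theory on a closed manifold. The modification is then shrunk away.

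\medskip

The Morse theory we need is the classical existence of orthogonal geodesic chords (see \cite{gr,bea}). We recall the argument in order to record a uniform bound.

\begin{lemma}\label{lemma:chord}
Let $(P,g_0)$ be a closed connected Riemannian manifold, and let $N\subset P$ be a non-empty closed submanifold of positive codimension. There is $\ell>0$ such that every metric $g\leq g_0$ has a non-constant geodesic of length at most $\ell$ which is orthogonal to $N$ at both ends.
\end{lemma}

\begin{proof}
Let $\Omega$ be the Hilbert manifold of $H^1$ paths with both ends in $N$, and view $N\subset\Omega$ as the constant paths. This inclusion is a section of the evaluation $\Omega\to N$, whose fibers are the homotopy fibers of $N\to P$. The map $N\to P$ is not a weak equivalence, as top homology with $\Z_2$ coefficients shows. Hence neither is $N\to\Omega$. So for some $k\geq0$ there is a map $f:(B^k,\partial B^k)\to(\Omega,N)$ from a ball which cannot be deformed into $N$ relative to the boundary.

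The energy of $g$ satisfies the Palais--Smale condition on $\Omega$, its small sublevel sets deformation retract onto $N$, and its critical points of positive energy are the geodesics we want \cite{gr}. The minimax value of the class of $f$ is therefore a positive critical value. It is at most the maximum of the $g_0$-energy over the image of $f$.
\end{proof}

\begin{proposition}\label{prop:return}
Suppose that $G$ is reduced and $\dim X>0$. Let $Z\subset X$ be a non-empty finite set containing all the singular points. Then there are a geodesic $c$ and a time $T>0$ with $c(0),c(T)\in Z$.
\end{proposition}

\begin{proof}
Take disjoint charts of a common radius $2\rho$ at the points of $Z$. For $z\in Z$, the group $K_z$ acts on the unit sphere of $\nu_z$ with finite stabilizers, because $G$ is reduced and the nearby points are not singular. The quotient is a closed effective orbifold. Let $\Sigma$ be the disjoint union of these quotients.

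By the Gauss lemma, the punctured neighborhood of $Z$ in the orbifold $X\setminus Z$ is $(0,2\rho)\times\Sigma$, with metric $dr^2+h_r$. Fix a metric $h$ on $\Sigma$. Then $h_r\leq Ch$ for $r\leq\rho$, for some constant $C\geq1$.

{\it Doubling.} Attach $\{0\}\times\Sigma$ to $X\setminus Z$, and let $Q$ be the double of the result. It is a closed effective orbifold of dimension $m=\dim X$, containing a collar $(-2\rho,2\rho)\times\Sigma$. Choose an even function $\beta:\R\to[0,1]$, smooth, supported in $(-1,1)$ and equal to $1$ near $0$. For $0<\epsilon<\rho$, let $g_\epsilon$ be the metric on $Q$ given on the collar by
$$dr^2+(1-\beta(r/\epsilon))\,h_{|r|}+\beta(r/\epsilon)\,h,$$
and by the metric of $X$ elsewhere. It is smooth, it is invariant under the involution of the double, and it agrees with the metric of $X$ outside $\{|r|<\epsilon\}$. All the $g_\epsilon$ are bounded above by one metric on $Q$.

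{\it A chord of bounded length.} Let $\pi:P\to Q$ be the orthonormal frame bundle of a fixed metric, and let $\theta$ be a fixed connection form. Since $Q$ is effective, $P$ is a closed manifold. The metrics $\pi^*g_\epsilon+|\theta|^2$ are $O(m)$-invariant and uniformly bounded above, and each makes $\pi$ a Riemannian submersion onto $(Q,g_\epsilon)$.

Apply Lemma \ref{lemma:chord} to the hypersurface $\pi^{-1}(\{0\}\times\Sigma)$, in a component of $P$ that meets it. This hypersurface is a union of orbits, so the chords we obtain are horizontal. They project to non-constant unit speed geodesics $c_\epsilon$ of $(Q,g_\epsilon)$, which start orthogonally from $\{r=0\}$ and end on $\{r=0\}$. Their lengths are at most a number $\ell$ independent of $\epsilon$.

{\it Passing to the limit.} The $r$-lines are geodesics of every $g_\epsilon$. After applying the involution if needed, we have $c_\epsilon(t)=(t,\sigma_\epsilon)$ for $0\leq t<2\rho$, with $\sigma_\epsilon\in\Sigma$. Since $c_\epsilon$ comes back to $\{r=0\}$, there is a first time $t_\epsilon\in(\rho,\ell]$ at which it meets $\{r=\epsilon\}$ again. On $[\rho,t_\epsilon]$ it is a geodesic of $X\setminus Z$.

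Choose a sequence $\epsilon\to0$ along which $\sigma_\epsilon\to\sigma$. Let $c$ be the geodesic of $X$ with $c(t)=(t,\sigma)$ for $0<t<2\rho$, so that $c(0)\in Z$. Suppose that $c([\rho,\ell])$ does not meet $Z$. Then it stays at some distance $\delta>0$ from $Z$. Geodesics of the orbifold $X\setminus Z$ depend continuously on their initial conditions, so for small $\epsilon$ the curve $c_\epsilon([\rho,t_\epsilon])$ stays at distance at least $\delta/2$ from $Z$. This contradicts the choice of $t_\epsilon$ once $\epsilon<\delta/2$.
\end{proof}

Combining this with Lemma \ref{lemma:bounce} gives the criterion we will use.

\begin{corollary}\label{cor:centers}
Let $G$ be reduced. If a non-empty finite set of centers of symmetry contains all the singular points, then $X$ has a closed geodesic.
\end{corollary}

\section{Producing closed geodesics}

We prove the main theorem by showing that a counter-example of the smallest dimension satisfies Cor.~\ref{cor:centers}. We then draw consequences for general stacks and for group actions, and discuss the case that remains.

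\medskip

Recall that a representation of a compact connected group $C$ is {\bf polar} if some linear subspace, called a section, meets every orbit and does so orthogonally. The elements of $C$ preserving the section act on it as a finite group generated by reflections. This group is trivial only if the representation is trivial \cite{da,pt}. We use this to show that a continuous symmetry of a fixed subspace is always detected by some fixed locus.

\begin{lemma}\label{lemma:polar}
Let $K\subset O(V)$ be compact, let $S\subset K$ be a closed subgroup, and let $C$ be the identity component of its centralizer. Suppose that $C$ acts non-trivially on $V^S$. Then there is an isotropy group $H\supset S$ such that $N(H)/H$ has positive dimension or contains a reflection of $V^H$.
\end{lemma}

\begin{proof}
Choose $v\in V^S$ with $H=K_v$ of the smallest size. For small $w\in\nu_v^S$, the vector $v+w$ lies in $V^S$ and has stabilizer $H_w\subset H$, so $H_w=H$. Hence $\nu_v^S=\nu_v^H$.

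Suppose that $N(H)/H$ is finite. By \eqref{eq:fixed} we have $(\kk w)^H=0$ for every $w\in V^H$, so $V^H$ is orthogonal to all the $K$-orbits it meets. In particular $V^H=\nu_v^H=\nu_v^S$. By \eqref{eq:fixed} applied to $S$, this is the normal space in $V^S$ to the orbit $Cv$. A normal space to an orbit meets every orbit. So the representation of $C$ on $V^S$ is polar, with section $V^H$.

As this representation is not trivial, some $n\in C$ preserves $V^H$ and acts on it as a reflection. The pointwise stabilizer of $V^H$ is $H$, and therefore $n\in N(H)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G\toto M$ be a proper groupoid with compact connected orbit space $X$. If $G$ is not regular, then every metric on $[M/G]$ has a closed geodesic.
\end{theorem}

\begin{proof}
Suppose there is a counter-example, and take one with $\dim X$ as small as possible. By Prop.~\ref{prop:loci}, no fixed locus of $X$ has a closed geodesic. By minimality, every fixed locus of dimension smaller than $\dim X$ is regular.

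\smallskip
{\it Step 1: we may assume that $G$ is reduced, and then for every $x$ and every closed subgroup $1\neq S\subset K_x$, the identity component of the centralizer of $S$ acts trivially on $\nu_x^S$.}

Let $S\subset K_x$ be any closed subgroup, possibly trivial, for which that identity component acts non-trivially. Take $H\supset S$ as in Lemma \ref{lemma:polar}, and let $Y$ be the fixed locus through $(x,H)$. If $Y$ were regular, then $N(H)/H$ would be finite and would contain a reflection, contradicting Lemma \ref{lemma:mirror}. So $Y$ is not regular. It follows that $\dim Y=\dim X$, and that $H$ is principal.

Applying this with $S=1$ at a singular point, we obtain a reduced counter-example $Y$ of the same dimension. Replace $X$ by it. Now the principal isotropy groups of every $K_x$ are trivial, and the previous paragraph forces $S=1$.

\smallskip
{\it Step 2: if $x$ is singular, then a maximal torus $T\subset K_x$ is a circle, it is its own centralizer, and its weights on $\nu_x$ lie in $\{0,\pm1\}$.}

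Write $K=K_x$ and $V=\nu_x$. Let $\chi$ be a non-zero weight of $T$ on $V\otimes\C$, which exists because the action is faithful. Let $k\in K$ centralize $T$, and let $A$ be the closed abelian subgroup generated by $T$ and $k$. It preserves the weight space of $\chi$, so it has an eigenvector $e$ there, with some character $\psi:A\to S^1$ extending $\chi$.

The group $S=\ker\psi$ fixes the real and imaginary parts of $e$. The torus $T$ centralizes $S$ and acts non-trivially on their span. By Step 1 we get $S=1$. So $A$ embeds in $S^1$ and contains a non-trivial torus. Therefore $A=T$, and $\chi$ is an isomorphism $T\to S^1$. Since $k$ and $\chi$ were arbitrary, the claim follows.

\smallskip
{\it Step 3: if $x$ is singular, then $\nu_x^T=0$.}

The singular set is closed. As $G$ is reduced, a point $v$ in a chart at a singular point $x$ is singular exactly when $(K_x)_v$ has positive dimension. By Step 2, this happens exactly when $v$ is fixed by a conjugate of $T$. Hence the set $Z$ of singular points with $\nu_x^T\neq0$ is the set of non-isolated singular points, and it is closed. The points of $D^{G_x}$ have the same normal representation as $x$.

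Suppose that $Z\neq\emptyset$. By Lemma \ref{lemma:deep} there is $x\in Z$ for which $K=K_x$ and $V=\nu_x$ satisfy $V^K=0$. By Step 2, the group $N(T)/T$ embeds in $\mathrm{Aut}(T)=\{\pm1\}$. By conjugacy of maximal tori, $K=K^0N(T)$. There are two cases.
\begin{itemize}
\item $K^0=T$. Then $K/T$ has order at most two, and it acts on $V^T\neq0$ without non-zero fixed vectors. So it has order two and acts by $-\mathrm{id}$.
\item $K^0$ is $SU(2)$ or $SO(3)$. Then $N(T)\subset K^0$, so $K$ is connected. The representation $V$ has no trivial summand, and its weights lie in $\{0,\pm1\}$. For $SU(2)$ this makes $V$ a sum of copies of $\C^2$, which is excluded because $V^T\neq0$. So $K=SO(3)$ and $V=(\R^3)^n$.
\end{itemize}
In both cases $T$ is the stabilizer of the non-zero vectors of $V^T$, and $N(T)/T$ acts on $V^T$ as $\{\pm\mathrm{id}\}$. Thus $(x,T)$ is a center of symmetry of the fixed locus $Y$ through it. Since $T$ is not principal, $\dim Y<\dim X$, and so $Y$ is regular. Cor.~\ref{cor:centers}, applied to the set $\{(x,T)\}$, gives a closed geodesic in $Y$. This contradiction shows that $Z=\emptyset$.

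\smallskip
{\it Step 4: conclusion.}

By Step 3 the singular points are isolated, so they form a finite set, which is non-empty by hypothesis. At each of them $T$ acts with weights $\pm1$ only, so its element of order two acts as $-\mathrm{id}$. All the singular points are therefore centers of symmetry. By Cor.~\ref{cor:centers}, $X$ has a closed geodesic, a contradiction.
\end{proof}

For a regular groupoid, the geodesics of $X$ are those of its effective orbifold. Thus Thm.~\ref{thm:main} and Thm.~\ref{thm:orbifolds} together describe any possible exception.

\begin{corollary}\label{cor:structure}
Suppose that a separated Riemannian stack has a compact connected orbit space $X$ of positive dimension, and no closed geodesic. Then it is presented by a regular groupoid, and $X=\tilde X/\Gamma$ as in Thm.~\ref{thm:orbifolds}. In particular, Q.~\ref{q:open} has a positive answer when $\dim X$ is odd, and the general question is equivalent to its special case for orbifolds.
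\end{corollary}

For action groupoids, the theorem can be stated without reference to stacks.

\begin{corollary}\label{cor:actions}
Let a Lie group $L$ act properly and isometrically on a connected Riemannian manifold $M$, with compact quotient and with orbits of different dimensions. Then:
\begin{enumerate}[i)]
\item There are a unit speed geodesic $a$ orthogonal to the orbits, a time $T>0$ and an element $l\in L$ such that $a(t+T)=l\cdot a(t)$ for all $t$.
\item Let $U$ be a smooth invariant potential and let $E>\max U$. The mechanical system with potential $U$ has a relative periodic orbit of energy $E$ and momentum zero, which is not a relative equilibrium.
\end{enumerate}
\end{corollary}

\begin{proof}
The metric $g$ of $M$ is complete, and it is a 0-metric for $L\ltimes M$. Lift the closed geodesic of Thm.~\ref{thm:main} to a geodesic $a$ orthogonal to the orbits. If $T$ is a period, some $l\in L$ takes $a'(0)$ to $a'(T)$, and i) follows. For ii), apply i) to the Jacobi metric $(E-U)g$ and reparametrize. Orthogonality to the orbits means that the momentum vanishes. The orbit is not a relative equilibrium because its projection to $M/L$ is not constant.
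\end{proof}

The proof of Thm.~\ref{thm:main} ends by reflecting a geodesic in an involution. One might hope that a single effective involution would be enough, with no isotropy of positive dimension. Such a statement would already contain the whole orbifold problem.

\begin{example}\label{ex:sym}
Let $Q$ be a compact Riemannian orbifold of positive dimension, and consider its symmetric square $(Q\times Q)/\Z_2$. It has effective isotropy of even order along the diagonal. Any closed geodesic in it lifts, after doubling the period, to a closed geodesic of $Q\times Q$. One of the two components of that lift is a closed geodesic of $Q$.
\end{example}

What a singular point adds is a circle in the isotropy. By Step 2, in a smallest counter-example the circle is its own centralizer, and this is what leads to a center of symmetry. For the orbifolds of Thm.~\ref{thm:orbifolds} we have no substitute for it, and Q.~\ref{q:open} remains open there. Our reduction also depends on having isotropy groups, so it does not cover the leaf spaces of inhomogeneous singular Riemannian foliations.

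{\footnotesize
\begin{thebibliography}{99}

\bibitem{aj} M. Alexandrino, M. A. Javaloyes; On closed geodesics in the leaf spaces of singular Riemannian foliations; arXiv:0901.3804.

\bibitem{bea} I. Beach, H. Contreras-Peruyero, E. Griffin, R. Rotman, C. Searle; Lengths of orthogonal geodesic chords on Riemannian manifolds; arXiv:2509.19620.

\bibitem{br} G. Bredon; Introduction to compact transformation groups; Academic Press (1972).

\bibitem{cs} M. Crainic, I. Struchiner; On the linearization theorem for proper Lie groupoids; Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{da} J. Dadok; Polar coordinates induced by actions of compact Lie groups; Trans. Amer. Math. Soc. 288 (1985).

\bibitem{dhf} M. del Hoyo, R. L. Fernandes; Riemannian metrics on Lie groupoids; J. Reine Angew. Math. 735 (2018).

\bibitem{dhf2} M. del Hoyo, R. L. Fernandes; Riemannian metrics on differentiable stacks; Math. Z. 292 (2019).

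\bibitem{dhdm} M. del Hoyo, M. de Melo; Geodesics on Riemannian stacks; arXiv:1906.03459.

\bibitem{dhdm2} M. del Hoyo, M. de Melo; On invariant linearization of Lie groupoids; arXiv preprint (2021).

\bibitem{dr} G. Dragomir; The stratification of singular locus and closed geodesics on orbifolds; arXiv:1504.07157.

\bibitem{gr} K. Grove; Condition (C) for the energy integral on certain path spaces and applications to the theory of geodesics; J. Differential Geom. 8 (1973).

\bibitem{gh} K. Guruprasad, A. Haefliger; Closed geodesics on orbifolds; Topology 45 (2006).

\bibitem{lz} C. Lange, C. Zwickler; Closed geodesics on compact orbifolds and on noncompact manifolds; arXiv:1909.10388.

\bibitem{lr} D. Luna, R. Richardson; A generalization of the Chevalley restriction theorem; Duke Math. J. 46 (1979).

\bibitem{lf} L. Lyusternik, A. Fet; Variational problems on closed manifolds; Dokl. Akad. Nauk SSSR 81 (1951).

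\bibitem{oa} OpenAI; An infinite finitely presented periodic group; preprint, github.com/openai/math (2026).

\bibitem{pt} R. Palais, C.-L. Terng; Critical point theory and submanifold geometry; Lecture Notes in Math. 1353, Springer (1988).

\bibitem{pa} L. Parasporo; On the fixed loci of a differentiable stack; arXiv:2611.36227.

\end{thebibliography}
}

\end{document}
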